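\documentclass[leqno,11pt]{article}

\usepackage{amssymb,amsmath,amsthm,bm,mathrsfs}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{assu}[thm]{Assumption}

\newcommand{\R}{{\rm R}}
\newcommand{\W}{{\rm W}}
\newcommand{\dd}{{\rm d}}
\newcommand{\ii}{{\rm i}}
\newcommand{\ee}{{\rm e}}
\newcommand{\nd}{\nabla_\delta}
\newcommand{\vp}{\bm{\varphi}}

\begin{document}

\begin{center}
\bf\Large
A Short Proof of the Error Estimates for a Thin Film\\
Approximation of the Flow down an Inclined Plane
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We study a two-dimensional viscous film which runs down an inclined plane, with surface tension acting on its free surface. Ueno and Iguchi estimated, globally in time, the difference between this flow and the solutions of four equations of Burgers type. We give a simpler proof of their theorem, with the same hypotheses, norms, and rates. After an explicit solenoidal lift of the surface error is subtracted from the velocity error, a single energy identity damps both errors at all wave numbers. The equations are never differentiated in time, and the pressure is recovered only at the end.
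\end{abstract}

\section{Introduction}

We are concerned with a layer of viscous incompressible fluid on a plane of inclination $\alpha$, periodic in the streamwise direction. In the non-dimensional variables of \cite{UI}, the fluid fills
\[
\Omega_\varepsilon(t)=\{(x,y)\ |\ x\in\mathbb T=\mathbb R/\mathbb Z,\ 0<y<1+\varepsilon\eta(x,t)\},
\]
which has the upper boundary $\Gamma_\varepsilon(t)$ and the bottom $\Sigma$. The parameters $\delta$, $\varepsilon$, $\R$, and $\W$ are the aspect ratio, the amplitude, the Reynolds number, and the Weber number. The perturbation $\bm u^*=(u^*,\delta v^*)^{\rm T}$, $p^*$ of the Nusselt flow $\bar{\bm u}=(\bar u,0)^{\rm T}$, $\bar u=2y-y^2$, obeys
\begin{gather}
\R\bigl\{\delta\bm u^*_t+((\bar{\bm u}+\varepsilon\bm u^*)\cdot\nd)\bm u^*+(\bm u^*\cdot\nd)\bar{\bm u}\bigr\}+2\nd p^*-\Delta_\delta\bm u^*=\bm 0\quad\mbox{in }\Omega_\varepsilon(t),\label{mom}\\
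2\bigl(\bm D_\delta\bm u^*-(p^*-K)\bm I\bigr)\bm n-2\eta(1,-\beta)^{\rm T}=\bm 0\quad\mbox{on }\Gamma_\varepsilon(t),\label{stress}\\
\eta_t+\partial_x\Bigl(\eta-\tfrac13\varepsilon^2\eta^3+\int_0^{1+\varepsilon\eta}u^*\,\dd y\Bigr)=0,\label{kin}\\
\nd\cdot\bm u^*=0\quad\mbox{in }\Omega_\varepsilon(t),\qquad \bm u^*=\bm 0\quad\mbox{on }\Sigma.\label{div}
\end{gather}
Here $\nd=(\delta\partial_x,\partial_y)^{\rm T}$, $\Delta_\delta=\nd\cdot\nd$, $\bm D_\delta\bm u$ is the symmetric part of $\nd\bm u$, and
\[
\beta=\varepsilon\delta\eta_x,\qquad \bm n=(-\beta,1)^{\rm T},\qquad K=\eta\cot\alpha-\frac{\delta^2\W}{\sin\alpha}\frac{\eta_{xx}}{(1+\beta^2)^{3/2}}.
\]

For $\varepsilon=\delta\ll1$, the expansion of Benney \cite{Benney} predicts that $\eta(x,t)$ is close to $\zeta(x-2t,\delta t)$, where $\zeta=\zeta(x,\tau)$ solves
\begin{equation}\label{model}
\zeta_\tau+\partial_x\bigl\{q_1(\zeta)+(N-1)\delta q_2(\zeta)\bigr\}=0.
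\end{equation}
The fluxes are
\begin{gather*}
q_1(\zeta)=2\zeta^2-\tfrac8{15}(\R_c-\R)\zeta_x+\tfrac23\sigma\zeta_{xxx},\qquad
q_2(\zeta)=C_1\zeta_{xx}+C_2\zeta\zeta_x+\tfrac23\zeta^3,\\
\R_c=\tfrac54\cot\alpha,\qquad C_1=2+\tfrac{32}{63}\R^2-\tfrac{40}{63}\R\cot\alpha,\qquad C_2=\tfrac{16}5\R-2\cot\alpha.
\end{gather*}
The order $N$ and the coefficient $\sigma$ depend on the regime as follows. The last column is a regularity index used in Section 2.
\begin{center}
\begin{tabular}{c|c|c|c|c}
Case & Weber number & $N$ & $\sigma$ & $k$\\ \hline
I & $\W_1\le\W\le\delta^{-1}\W_2$ & 1 & $0$ & 7\\
II & $\W=\delta^{-2}\W_2$ & 1 & $\W_2/\sin\alpha$ & 12\\
III & $\W_1\le\W\le\W_2$ & 2 & $0$ & 13\\
IV & $\W=\delta^{-1}\W_2$ & 2 & $\delta\W_2/\sin\alpha$ & 17
\end{tabular}
\end{center}
Case I is the Burgers equation. Case II adds fourth order dissipation to it, Case III adds dispersion and further nonlinear terms, and Case IV adds all of these.

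For a fixed aspect ratio, global existence and exponential stability go back to Teramoto \cite{Teramoto} and Nishida, Teramoto, and Win \cite{NTW}. Sun and Shen \cite{SS} justified the linear long wave approximation, and Bresch and Noble \cite{BN} a shallow water model. Ueno, Shiraishi, and Iguchi \cite{USI} constructed solutions of \eqref{mom}--\eqref{div} which are bounded uniformly in $\delta$. Ueno and Iguchi \cite{UI} then showed that \eqref{model} approximates these solutions with an error $O(\delta^N)$ for all time. Recently Yu \cite{Yu} treated a different regime, that of capillary films of large amplitude on a horizontal plane.

The proof in \cite{UI} repeats for the error the higher order energy method of \cite{USI}. It involves the time derivative of the equations, bounds for the pressure gradient and its time derivative, and a case by case study of the nonlinear terms. Our purpose is to prove the same theorem without this machinery. From \cite{USI} we take Korn's inequality and the statement that the solution exists and is bounded (Proposition \ref{uniform}). Both are also inputs of \cite{UI}. The argument rests on three points.
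\begin{enumerate}
\item In the weak formulation the pressure occurs linearly, and the nonlinear terms are Lipschitz continuous by a product estimate. We do not need their explicit form.
\item After a lift of the surface error is subtracted from the velocity error, the basic energy identity dissipates both errors.
\item The nonlinear terms contain derivatives which this energy does not control. We interpolate these between the dissipation and the known bound for the solution, at a cost $O(\delta^2)$ in the error.
\end{enumerate}

Several ingredients are borrowed. The transformation of the velocity is that of Beale \cite{Beale}, and the expansion is Benney's. We compute the second order flux by testing against $\bar u$, as in the weighted residual method of Ruyer-Quil and Manneville \cite{RM}. Yu \cite{Yu} also pulls back an approximate flow by its own flattening map. Our lift is a variant of the familiar use of an auxiliary solenoidal field to produce surface dissipation; compare the fixed frequency analysis of Tice and Zbarsky \cite{TZ} and the stationary Stokes response in \cite{Yu}.

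Section 2 contains the statement of the theorem. We construct an approximate solution in Section 3, prove the energy estimate in Section 4, and deduce the error estimate in Section 5.

\bigskip
\noindent
{\bf Notation}. \ Let $\Omega=\mathbb T\times(0,1)$ and $\Gamma=\mathbb T\times\{1\}$, with $L^2$ inner products $(\cdot,\cdot)$ and $(\cdot,\cdot)_\Gamma$. We write $\partial_0=\delta\partial_t$ and $\partial_1=\delta\partial_x$. A function of the frequency $n\in\mathbb Z$ is identified with the corresponding Fourier multiplier in $x$, and $|D_x|=|n|$. In particular,
\[
\kappa=2\pi\delta n,\qquad \lambda=1+|\kappa|,\qquad G=\cot\alpha+\frac{\W}{\sin\alpha}\kappa^2.
\]
Our norms count only derivatives in $x$: for $s\in\mathbb R$,
\[
|f|_s=\|(1+|D_x|)^sf\|_{L^2(\mathbb T)},\quad \|f\|_s=\|(1+|D_x|)^sf\|_{L^2(\Omega)},\quad \|f\|_{s,\infty}=\sup_y|f(\cdot,y)|_s.
\]
Unless stated otherwise, the positive constants $C$, $c$ and those implied by $\lesssim$ depend only on the quantities $m,\R_1,\W_1,\W_2,\alpha,M$ of Section 2. We put $\rho=\ee^{-c\delta t}$, where $c$ may decrease from line to line. In all four cases $\W_1\le\W\le\delta^{-2}\W_2$, so that
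\begin{equation}\label{G}
\lambda\lesssim G^{1/2}\lesssim1+|n|\lesssim\delta^{-1}\lambda.
\end{equation}
If $\vp=(\varphi_1,\varphi_2)^{\rm T}$ vanishes on $\Sigma$ and is solenoidal, that is, $\nd\cdot\vp=0$, then
\begin{equation}\label{sol}
\|\vp\|_{s,\infty}\le\|\vp_y\|_s,\qquad \varphi_2=-\partial_1\int_0^y\varphi_1\,\dd y,\qquad \|\varphi_2\|_{s,\infty}\lesssim\delta\|\varphi_1\|_{s+1}.
\end{equation}
If a weight satisfies $w(n+n')\lesssim w(n)+w(n')$ and $w(n)\gtrsim1+|n|$, then Young's convolution inequality gives
\begin{equation}\label{prod}
|w(fg)|_0\lesssim|wf|_0|wg|_0,\qquad \|w(fg)\|_0\lesssim\|wf\|_{0,\infty}\|wg\|_0.
\end{equation}
We use this for $w=(1+|n|)^j$ with $j\ge1$, and for $w=(1+|n|)^m\lambda G^{1/2}$ and $w=(1+|n|)^m\lambda^{-1}$ with $m\ge2$. Each of them is comparable to an increasing function of $|n|$ and satisfies $w(2n)\lesssim w(n)$, hence is admissible.

\section{Main results}

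The error is measured on $\Omega$, in the coordinates of \cite{USI,UI}. Put
\[
\theta=y\sum_{n\in\mathbb Z}\frac{\hat\eta_n\ee^{2\pi\ii nx}}{1+(\delta ny(1-y))^4},\quad \Phi=(x,y+\varepsilon\theta),\quad J=1+\varepsilon\theta_y,\quad
A=\frac1J\begin{pmatrix}1&0\\ \varepsilon\partial_1\theta&J\end{pmatrix},
\]
and define $\bm u=(u,\delta v)^{\rm T}$ and $p$ on $\Omega$ by
\begin{equation}\label{piola}
\bm u^*\circ\Phi=A\bm u,\qquad p^*\circ\Phi=p.
\end{equation}
Any two vector fields related in this way satisfy
\begin{equation}\label{inv}
J(\nd\cdot\bm u^*)\circ\Phi=\nd\cdot\bm u,\quad A\bm u\cdot\bm n=\delta v\ \mbox{ on }\Gamma,\quad \int_0^{1+\varepsilon\eta}u^*\,\dd y=\int_0^1u\,\dd y.
\end{equation}
On $\Gamma$ we have $\theta=\theta_y=\eta$ and $\theta_{yy}=0$. The multiplier in the definition of $\theta$ is bounded and differs from $1$ by at most $C|\kappa|$, and its $j$th derivative in $y$ is at most $C|\kappa|\lambda^{j-1}$. Hence, with absolute constants,
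\begin{equation}\label{ext}
\|\nd^j\theta\|_{s,\infty}\le C|\lambda^j\eta|_s,\qquad \|\partial_y^j(\theta-y\eta)\|_{s,\infty}\le C\delta|\eta|_{s+3}\qquad(0\le j\le3).
\end{equation}

We prescribe $\eta=\eta_0$ and $\bm u=\bm u_0=(u_0,\delta v_0)^{\rm T}$ at $t=0$, and set
\[
\mathcal I_l=|(1+\delta|D_x|)^2\eta_0|_l+\sum_{j=0}^2\|\nd^j\bm u_0\|_l+\delta^2\W|(1+\delta|D_x|)\eta_{0x}|_{l+1}+\sqrt{\delta^2\W}\,\|\delta v_{0xy}\|_l.
\]

\begin{assu}\label{assu}
The parameters and the data satisfy the following conditions.
\begin{enumerate}
\item[(1)] $\R_1\le\R\le\R_0$ and $0<\varepsilon=\delta\le1$.
\item[(2)] $\mathcal I_2\le c_0$.
\item[(3)] $\|(1+|D_x|)^{m+1}(u_0,v_0)\|_{H^2(\Omega)}+|\eta_0|_{m+4}\le M$.
\item[(4)] $\eta_0$ has mean zero, $\bm u_0$ is solenoidal and vanishes on $\Sigma$, and the tangential component of \eqref{stress} holds at $t=0$, that is,
\begin{equation}\label{comp}
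(1-\beta^2)(u^*_y+\delta^2v^*_x-2\eta)=4\beta\delta u^*_x\quad\mbox{on }\Gamma_\varepsilon(0).
\end{equation}
\end{enumerate}
\end{assu}

These are the standing assumptions of \cite{UI}, where \eqref{comp} is written in the variables \eqref{piola}. Let $\zeta$ solve \eqref{model} with $\zeta|_{\tau=0}=\eta_0$, and put
\[
\xi(x,t)=\zeta(x-2t,\delta t),\quad p^{(0)}=\xi\cot\alpha-\sigma\xi_{xx},\quad u^{(1)}=\R\bigl(\tfrac16y^4-\tfrac23y^3+\tfrac43y\bigr)\xi_x-\bar u\,p^{(0)}_x.
\]
The velocity and the pressure associated with $\zeta$ are
\begin{equation}\label{uz}
u^\zeta=2y\xi+\delta(4y\xi^2+u^{(1)}),\quad v^\zeta=-\int_0^yu^\zeta_x\,\dd y,\quad p^\zeta=p^{(0)}-\delta(1+y)\xi_x.
\end{equation}

\begin{thm}[{\cite[Theorem 2.2]{UI}}]\label{main}
There are absolute constants $\R_0,\alpha_0>0$ with the following property. Given an integer $m\ge2$ and numbers $0<\R_1\le\R_0$, $0<\W_1\le\W_2$, $0<\alpha\le\alpha_0$, one can find $c_0>0$ such that, in each of Cases I--IV and for every $M>0$, Assumption \ref{assu} and
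\begin{equation}\label{prep}
|\eta_0|_{m+k}+\delta^{-N}\|u_{0yy}-u^\zeta_{yy}|_{t=0}\|_{m+1}\le M
\end{equation}
imply, for $t\ge0$,
\begin{equation}\label{error}
|\eta-\xi|_m^2+\|u-u^\zeta\|_m^2+\|v-v^\zeta\|_{m-1}^2+\|p-p^\zeta\|_{m-1}^2\le C\delta^{2N}\ee^{-c\varepsilon t}.
\end{equation}
The constants $C,c>0$ depend only on $m,\R_1,\W_1,\W_2,\alpha$, and $M$.
\end{thm}

\noindent
{\bf Remark 2.1.} In \cite{UI} the comparison functions are Benney's expansions up to and including the order $\delta^N$. This gives an equivalent statement. Indeed, their terms of order less than $N$ are those of \eqref{uz}, except that for $N=2$ the function $u^{(1)}$ is replaced by
\[
\R(\tfrac13y^3-y)\xi_t+\R(\tfrac16y^4-\tfrac23y)\xi_x-\bar u\,\xi_x\cot\alpha.
\]
This is $u^{(1)}+O(\delta)$, because $\xi_t+2\xi_x$ and $\sigma$ are then $O(\delta)$. The remaining terms are $\delta^N$ times polynomials in $y$ and derivatives of $\xi$, which have bounded coefficients and vanish for $\xi=0$. After $\partial_t$ is eliminated by \eqref{model}, these derivatives have order at most $3,5,7,9$ in Cases I--IV. By Lemma \ref{burgers} below, the two sets of functions, and their $y$ derivatives, differ by at most $C\delta^N\rho$ in $\|\cdot\|_{m+1}$. This changes only the constants in \eqref{prep} and \eqref{error}. For $N=1$ we also have $u^\zeta_{yy}=O(\delta)$, so that the condition on $u_0$ in \eqref{prep} is the condition $\|u_{0yy}\|_{m+1}\lesssim\delta$ of \cite{UI}.

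\section{Approximate solutions}

From now on $\varepsilon=\delta$, $\R_0\le1$, and $\tan\alpha_0\le\frac14$. In particular $\frac8{15}(\R_c-\R)\ge2$.

\begin{lem}\label{burgers}
If $c_0$ is small in terms of $m$ and $\alpha$, then \eqref{model} has a unique global solution with initial value $\eta_0$. It has mean zero, and $|\partial_x^j\zeta(\tau)|_0\le|\partial_x^j\eta_0|_0\,\ee^{-\tau}$ for $1\le j\le m+k$.
\end{lem}

\begin{proof}
The mean is conserved. In the energy identity for $\partial_x^j\zeta$ the third order term drops out and the fourth order term has the good sign. We write $\zeta\zeta_x=\frac12(\zeta^2)_x$ and use Moser's inequality $|\partial_x^i(\zeta^r)|_0\le C|\zeta|_{L^\infty}^{r-1}|\partial_x^i\zeta|_0$, the bound $|\zeta|_{L^\infty}\le|\zeta_x|_0$, and Poincar\'e's inequality. The result is
\[
\frac12\frac{\dd}{\dd\tau}|\partial_x^j\zeta|_0^2+2|\partial_x^{j+1}\zeta|_0^2\le C(m,\alpha)\bigl(|\zeta_x|_0+|\zeta_x|_0^2\bigr)|\partial_x^{j+1}\zeta|_0^2.
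\]
For small $c_0$, the case $j=1$ shows that $|\zeta_x|_0$ does not increase and that the coefficient on the right stays below $1$. The decay follows for every $j$. The same bounds hold for the Fourier--Galerkin approximations, which gives existence. The $L^2$ estimate for the difference of two solutions gives uniqueness.
\end{proof}

For a function $f$ we write $f=O(\delta^j)$ if $\|f\|_{m+2,\infty}\lesssim\delta^j\rho$. After $\partial_t$ is eliminated by \eqref{model}, the expressions to which we apply this notation contain at most $5,9,7,10$ derivatives of $\xi$ in Cases I--IV, the worst one being $v^{a*}_{xt}$ below. These numbers do not exceed $k-2$, so Lemma \ref{burgers} justifies all the expansions in this section.

We work first in the physical domain $0<y<1+\delta\xi$. Put $v^{(1)}=-\int_0^yu^{(1)}_x\dd y$ and $q_j=q_j(\xi)$. Let $u^{(2)}$ be the polynomial in $y$ determined by
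\begin{equation}\label{u2}
\begin{cases}
u^{(2)}_{yy}=\R\bigl\{-2yq_{1x}+(\bar u-2)u^{(1)}_x+\bar u_yv^{(1)}+2y^2\xi\xi_x\bigr\}-(2+4y)\xi_{xx},\\
u^{(2)}|_{y=0}=0,\qquad u^{(2)}_y|_{y=1}=\xi_{xx}+2\xi(\R\xi_x-p^{(0)}_x).
\end{cases}
\end{equation}
We define
\[
u^{a*}=2y\xi+\delta u^{(1)}+(N-1)\delta^2u^{(2)},\qquad v^{a*}=-\int_0^yu^{a*}_x\,\dd y,\qquad p^{a*}=p^\zeta.
\]
Then \eqref{div} holds exactly. Let $\bm r$ and $\bm s$ be the left-hand sides of \eqref{mom} and \eqref{stress} for $(\xi,\bm u^{a*},p^{a*})$.

\begin{lem}\label{residual}
The left-hand side of \eqref{kin} for $(\xi,u^{a*})$ has the form $\partial_xr_0$, and
\[
r_0,\,r_1,\,s_1=O(\delta^{N+1}),\qquad r_2,\,s_2=O(\delta^N).
\]
\end{lem}

\begin{proof}
We omit the superscript $a*$. The residuals are
\begin{align*}
r_1&=\R\delta\{u_t+(\bar u+\delta u)u_x+(\bar u_y+\delta u_y)v\}+2\delta p_x-\delta^2u_{xx}-u_{yy},\\
r_2&=2p_y-\delta v_{yy}+O(\delta^2),\\
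s_1&=u_y+\delta^2v_x-2\xi+2\beta(p-K-\delta u_x),\\
s_2&=2(\delta v_y-p+K)-\beta(u_y+\delta^2v_x-2\xi),
\end{align*}
where $\beta=\delta^2\xi_x$ and $s_1,s_2$ are evaluated at $y=1+\delta\xi$. Since $v=-y^2\xi_x+O(\delta)$ and $K=p^{(0)}+O(\delta^N)$, the claims for $r_2$ and $s_2$ follow, and the last term of $s_1$ is $O(\delta^3)$.

Next we insert $\xi_t=-2\xi_x-\delta q_{1x}+O(\delta^2)$. The terms of order $\delta$ in $r_1$ and $s_1$ vanish because $u^{(1)}_{yy}=-2\R\bar u\xi_x+2p^{(0)}_x$ and $u^{(1)}_y|_{y=1}=0$. For $N=2$, the terms of order $\delta^2$ vanish by \eqref{u2}.

Finally, the flux in \eqref{kin} equals
\[
2\xi+\delta\Bigl(2\xi^2+\int_0^1u^{(1)}\dd y\Bigr)+(N-1)\delta^2\Bigl(\tfrac23\xi^3+\xi u^{(1)}|_{y=1}+\int_0^1u^{(2)}\dd y\Bigr)+O(\delta^{N+1}).
\]
The first bracket is $2\xi^2+\frac8{15}\R\xi_x-\frac23p^{(0)}_x=q_1$. For the second, integration by parts gives
\begin{gather*}
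2\int_0^1u^{(2)}\dd y=u^{(2)}_y|_{y=1}-\int_0^1\bar u\,u^{(2)}_{yy}\dd y,\\
\int_0^1\bar u\bigl\{(\bar u-2)u^{(1)}_x+\bar u_yv^{(1)}\bigr\}\dd y=\int_0^1\bigl(\tfrac32\bar u^2-2\bar u-\tfrac12\bigr)u^{(1)}_x\dd y=-\tfrac47\R\xi_{xx}+\tfrac57p^{(0)}_{xx}.
\end{gather*}
The integrals of $\bar u$, $y\bar u$, $y^2\bar u$ are $\frac23$, $\frac5{12}$, $\frac3{10}$. Hence the second bracket is
\[
\tfrac23\xi^3+2\xi_{xx}+\tfrac{23}{15}\R\xi\xi_x-2\xi p^{(0)}_x+\tfrac5{12}\R q_{1x}+\tfrac27\R^2\xi_{xx}-\tfrac5{14}\R p^{(0)}_{xx}.
\]
This equals $q_2$ if $\sigma=0$, and so it is $q_2+O(\delta)$ when $N=2$. In view of \eqref{model}, we may take for $r_0$ the flux minus $2\xi+\delta q_1+(N-1)\delta^2q_2$.
\end{proof}

Let $\theta^a,\Phi^a,J^a,A^a$ be built from $\xi$ as in Section 2. By \eqref{ext} and Lemma \ref{burgers}, $J^a\ge\frac12$ if $c_0$ is small. We define $\bm u^a=(u^a,\delta v^a)^{\rm T}$ and $p^a$ on $\Omega$ by $\bm u^{a*}\circ\Phi^a=A^a\bm u^a$ and $p^{a*}\circ\Phi^a=p^a$. Only polynomials in $y$ are composed with $\Phi^a$ here. Therefore $\bm u^a$, $\nd\bm u^a$, their time derivatives, and $u^a_{yy}$ are all $O(1)$.

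\begin{lem}\label{initial}
We have $p^a-p^\zeta=O(\delta^2)$ and $\partial_y^j(u^a-u^\zeta)=O(\delta^2)$ for $j\le2$. Moreover,
\begin{equation}\label{U0}
\|\partial_y^j(u_0-u^a|_{t=0})\|_{m+1}\lesssim\delta^N\qquad(0\le j\le2).
\end{equation}
\end{lem}

\begin{proof}
By \eqref{ext}, $u^a=J^au^{a*}\circ\Phi^a$ agrees with $(1+\delta\xi)u^{a*}(x,(1+\delta\xi)y,t)$, and hence with $u^\zeta$, up to $O(\delta^2)$. The same is true of two derivatives in $y$. The claim for the pressure follows from $p^\zeta_y=O(\delta)$.

At $t=0$ we have $u^*_y\circ\Phi=(1+\delta\eta_0)^{-2}u_{0y}$ on $\Gamma$. The traces of $u^*_x\circ\Phi$ and $v^*_x\circ\Phi$ are bounded in $|\cdot|_{m+1}$ by Assumption \ref{assu} (3). Thus \eqref{comp} gives $\bigl|u_{0y}|_\Gamma-2\eta_0-4\delta\eta_0^2\bigr|_{m+1}\lesssim\delta^2$, whereas $u^\zeta_y|_\Gamma=2\xi+4\delta\xi^2$. Both $u_0$ and $u^\zeta$ vanish on $\Sigma$. Integrating twice in $y$ and using \eqref{prep}, we obtain \eqref{U0}.
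\end{proof}

\section{Energy estimate}

The solution in Theorem \ref{main} is provided by the following published result.

\begin{prop}[{\cite[Theorem 2.2 and Remark 2.2]{USI}}]\label{uniform}
There are absolute constants $\R_0,\alpha_0>0$ such that, given an integer $l\ge2$ and $0<\R_1\le\R_0$, $0<\W_1\le\W_2$, $0<\alpha\le\alpha_0$, the following holds for some $c_l>0$. Suppose that $0<\varepsilon\le\delta\le1$, $\R_1\le\R\le\R_0$, $\W_1\le\W\le\delta^{-2}\W_2$, $\mathcal I_2\le c_l$, $\mathcal I_l\le M$, and that Assumption \ref{assu} {\rm(4)} is satisfied. Then \eqref{mom}--\eqref{div}, written in the variables \eqref{piola}, has a unique global solution, and
\begin{gather*}
\begin{aligned}
&|\lambda^2\eta|_l^2+|\partial_0\eta|_l^2+\W\bigl(|\lambda^2\partial_1\eta|_l^2+|\partial_0\partial_1\eta|_l^2\bigr)\\
&\qquad+\|\lambda^2\bm u\|_l^2+\|\bm u_y\|_l^2+\|\partial_0\bm u\|_l^2\le C\ee^{-c\delta t},
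\end{aligned}\\
\int_0^\infty\bigl(\delta\|\nd\bm u_t\|_l^2+\delta^{-1}\|\bm u_{yy}\|_l^2\bigr)\dd t\le C,
\end{gather*}
where $C,c>0$ depend only on $l,\R_1,\W_1,\W_2,\alpha$, and $M$.
\end{prop}

\noindent
{\bf Remark 4.1.} We do not reprove this proposition, which says nothing about \eqref{model}. The theorem in \cite{USI} also lists time integrals of $\nd p$ and $\nd p_t$, and we use neither. This is deliberate: since $2p^*_y=-\delta u^*_{xy}$ on $\Sigma$, square integrability of $\nd p_t$ up to $t=0$ appears to need a further compatibility condition.

\medskip
We may assume that $J\ge\frac12$. Indeed, if $\mathcal I_2\le c_2/L$ with $L\ge1$, then $L(\eta,\bm u,p)$ solves the problem with $\varepsilon/L$ in place of $\varepsilon$. The case $l=2$, $M=c_2$ gives $|\eta|_2\le C/L$, and by \eqref{ext} it suffices to take $L$ large.

Assumption \ref{assu} (3) gives $\mathcal I_{m+1}\lesssim1$, so the proposition applies with $l=m+1$. With
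\[
[\eta,\bm u]_j=|\lambda G^{1/2}\eta|_j+|\lambda\partial_0\eta|_j+\|\nd\bm u\|_j,
\]
we obtain
\begin{equation}\label{bound}
[\eta,\bm u]_{m+1}+\|\partial_0\bm u\|_{m+1}\lesssim\rho,\qquad \int_0^\infty\delta\|\nd\bm u_t\|_{m+1}^2\dd t\lesssim1.
\end{equation}
By Section 3, \eqref{bound} also holds for $(\xi,\bm u^a)$, and hence for $(H,\bm U)$, where
\[
H=\eta-\xi,\qquad \bm U=(U_1,U_2)^{\rm T}=\bm u-\bm u^a,\qquad P=p-p^a.
\]
The function $H$ has mean zero, and $\bm U$ is solenoidal and vanishes on $\Sigma$.

We turn to the weak formulation. A \emph{test field} $\vp$ is a trigonometric polynomial in $x$, with coefficients in $H^1(0,1)^2$, which vanishes on $\Sigma$. Put
\begin{align*}
b(\bm u,\vp)&=2(\bm D_\delta\bm u,\bm D_\delta\vp)+\R\bigl(\bar u\partial_1\bm u+(\bm u\cdot\nd)\bar{\bm u},\vp\bigr),\\
\mathcal L(\eta,\bm u,p;\vp)&=\R(\partial_0\bm u,\vp)+b(\bm u,\vp)-2(p,\nd\cdot\vp)-2(\eta,\varphi_1)_\Gamma+2(G\eta,\varphi_2)_\Gamma.
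\end{align*}

\begin{lem}\label{weak}
For every test field,
\begin{equation}\label{weakform}
\mathcal L(\eta,\bm u,p;\vp)=\delta\bigl\{(\bm f+\bm g,\vp)+(F,\nd\vp)+(\bm h,\vp)_\Gamma\bigr\},
\end{equation}
where $\bm f,\bm g,F,\bm h$ are expressions in $(\eta,\bm u)$ which satisfy
\begin{gather}
\|\bm f\|_m+\|\bm g\|_m+\delta^{-1}\|g_2\|_m+\|F\|_{m+1}+|\bm h|_m\lesssim\rho,\label{n1}\\
\|\lambda^{-1}F_y\|_m\lesssim\rho\,(1+\|\lambda^{-1}u_{yy}\|_m).\label{n2}
\end{gather}
The same expressions $\bm f^a,\bm g^a,F^a,\bm h^a$ in $(\xi,\bm u^a)$ obey the same bounds, and
\begin{gather}
\|\bm f-\bm f^a\|_m+\|F-F^a\|_m+|\bm h-\bm h^a|_m\lesssim\rho\,[H,\bm U]_m,\label{n3}\\
\|\bm g-\bm g^a\|_m\lesssim\rho\,([H,\bm U]_m+\|\partial_0\bm U\|_m).\label{n4}
\end{gather}
\end{lem}

\begin{proof}
We multiply \eqref{mom} by $(A\vp)\circ\Phi^{-1}$, integrate by parts using $\Delta_\delta\bm u^*=2\nd\cdot\bm D_\delta\bm u^*$ and \eqref{stress}, and change variables. By \eqref{inv}, the pressure term is exactly $-2(p,\nd\cdot\vp)$. The terms containing $\partial_0\bm u$ and the boundary terms give those of $\mathcal L$ together with
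\begin{gather*}
\delta\bm g=\R(\bm I-JA^{\rm T}A)\partial_0\bm u,\qquad\mbox{so that}\quad g_2=-\R\nd\theta\cdot\partial_0\bm u,\\
h_1=-2\eta\,\frac{\eta+\delta(\partial_1\eta)^2}{1+\delta\eta},\qquad
h_2=-2\eta\partial_1\eta+\frac{2\delta^2\W}{\sin\alpha}\,\frac{(\partial_1\eta)^2}{\delta}\,\chi(\beta)\,\partial_1^2\eta.
\end{gather*}
Here $\chi(\beta)=\beta^{-2}\{(1+\beta^2)^{-3/2}-1\}$ is smooth. In the other terms we use
\[
(\partial f)\circ\Phi=\bigl(\partial-\delta J^{-1}(\partial\theta)\partial_y\bigr)(f\circ\Phi),\qquad\partial\in\{\partial_0,\partial_1,\partial_y\}.
\]
The correction in this formula contains the factor $\delta$ and a derivative of $\theta$. Likewise $J-1$, $A-\bm I$, $\partial A$, $\bar u\circ\Phi-\bar u$, and $\bar u_y\circ\Phi-\bar u_y$ contain $\delta$ and $\theta$ or one of its derivatives. Hence the other terms add up to $b(\bm u,\vp)-\delta(\bm f,\vp)-\delta(F,\nd\vp)$, where $\bm f$ and $F$ are polynomials in $y,\delta,\R,J^{-1}$, and the components of
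\begin{equation}\label{list}
\theta,\quad\nd\theta,\quad\nd^2\theta,\quad\partial_0\theta,\quad\nd\partial_0\theta,\quad\bm u,\quad\nd\bm u.
\end{equation}
Every monomial has at least two factors from this list, and at most one from $\nd\bm u$. The matrix $F$ comes from the viscous term alone. It is linear in $(\bm u,\nd\bm u)$, with coefficients depending only on $\delta,J^{-1},\nd\theta,\nd^2\theta$.

The entries of \eqref{list} are linear in $(\eta,\bm u)$. By \eqref{G}, \eqref{sol}, and \eqref{ext}, they are bounded by $C[\eta,\bm u]_j$, the last one in $\|\cdot\|_j$ and the others in $\|\cdot\|_{j,\infty}$. Also $\|J^{-1}\|_{m+1,\infty}\lesssim1$ and $1/J-1/J^a=-\delta(\theta-\theta^a)_y/(JJ^a)$. Now \eqref{n1}, \eqref{n3}, and \eqref{n4} follow from \eqref{prod} and \eqref{bound}, a difference of products being estimated one factor at a time. Two terms need a power of $\delta$. In $g_2$ it is supplied by $\|\partial_1\theta\|_{m,\infty}\lesssim\delta\rho$ and by $\|\partial_0(\delta v)\|_m\lesssim\delta\rho$, which follows from \eqref{sol}. In the capillary part of $h_2$ or $h_2-h_2^a$, every product retains a factor $\partial_1\eta$ or $\partial_1\xi$. Its norm $|\cdot|_m$ is at most $C\delta\rho$, and $\delta^2\W\le\W_2$.

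Finally, $F_y$ involves in addition only $\nd^3\theta$, $\partial_1\bm u_y$, $\delta v_{yy}=-\partial_1u_y$, and $u_{yy}$. All but the last are controlled at the level $m$ by \eqref{bound}. So \eqref{prod} with $w=(1+|n|)^m\lambda^{-1}$ gives \eqref{n2}.
\end{proof}

For the approximate solution, the same computation gives \eqref{weakform} with the additional terms $(\tilde{\bm r},\vp)+(\tilde{\bm s},\vp)_\Gamma$, where $\tilde{\bm r}=J^a(A^a)^{\rm T}(\bm r\circ\Phi^a)$ and $\tilde{\bm s}=(A^a)^{\rm T}\bm s$. The off-diagonal entry of $A^a$ is $O(\delta)$, so the components of $\tilde{\bm r},\tilde{\bm s}$ have the orders stated in Lemma \ref{residual}. Subtracting, and using \eqref{kin} and \eqref{inv}, we arrive at
\begin{equation}\label{erreq}
\mathcal L(H,\bm U,P;\vp)=\ell(\vp),\qquad \partial_0H+\partial_1H-U_2|_\Gamma=\partial_1\psi,
\end{equation}
where $\psi=\frac13\delta^2(\eta^3-\xi^3)-r_0$ and
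\[
\ell(\vp)=\bigl(\delta(\bm f-\bm f^a+\bm g-\bm g^a)-\tilde{\bm r},\vp\bigr)+\delta(F-F^a,\nd\vp)+\bigl(\delta(\bm h-\bm h^a)-\tilde{\bm s},\vp\bigr)_\Gamma.
\]
Let $\|\ell\|_*$ be the supremum of $|\ell(\vp)|$ over all solenoidal test fields with $\|\nd\vp\|_{-m}\le1$.

We now introduce the lift. With $\gamma=1+\min\{1,\W_1\}|\kappa|$, define the multipliers
\[
\phi=\frac{1-\ii\kappa\gamma}{\lambda^3}\,y^2\ee^{-|\kappa|(1-y)},\qquad \bm e=(\phi_y,-\ii\kappa\phi)^{\rm T},\qquad \mu=\frac{\kappa^2\gamma}{\lambda^3},
\]
and put $\bm V=\bm U-\bm eH$. This field is solenoidal and vanishes on $\Sigma$. For long waves $\bm eH$ is close to the shear flow $(2yH,0)^{\rm T}$. The imaginary part of $\phi$ is chosen so that $\operatorname{Re}e_2(1)=-\mu$, which will damp the surface. We note that
\begin{equation}\label{mu}
\kappa^2\lambda^{-2}\lesssim\mu\le\kappa^2\lambda^{-2},\qquad \gamma\le\lambda,\qquad \gamma\le2G\tan\alpha.
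\end{equation}
The energy, the dissipation, and the size of the forcing are
\begin{gather*}
\mathscr E=\tfrac12\R\|\bm V\|_m^2+|G^{1/2}H|_m^2,\qquad \mathscr F=\|\nd\bm V\|_m^2+|(G\mu)^{1/2}H|_m^2,\\
\mathscr N=\|\ell\|_*^2+|\lambda G^{1/2}\psi|_m^2.
\end{gather*}

\begin{lem}\label{energy}
If $\R_0$ and $\alpha_0$ are sufficiently small absolute constants, then
\begin{gather}
\delta\frac{\dd}{\dd t}\mathscr E+c\mathscr F\le C\mathscr N,\label{en}\\
[H,\bm U]_m^2+\|\partial_0\bm U\|_m^2\lesssim\mathscr E+\mathscr F+\mathscr N+\delta S(\mathscr F+\mathscr N)^{1/2},\label{interp}
\end{gather}
where $S=[H,\bm U]_{m+1}+\|\nd\bm U_t\|_{m+1}$.
\end{lem}

\begin{proof}
We fix a frequency $n$ and keep the same letters for the Fourier coefficients. Thus $\nd=(\ii\kappa,\partial_y)^{\rm T}$, and $\|\cdot\|$ is the norm of $L^2(0,1)$. Let $\ell_n$ be the norm of $\ell$ on the solenoidal fields of this frequency, with respect to $\|\nd\vp\|$. Then $\|\ell\|_*^2=\sum_n(1+|n|)^{2m}\ell_n^2$. In this proof the letter $C$ denotes absolute constants.

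For $j\le2$ we have $\|\partial_y^j(y^2\ee^{-|\kappa|(1-y)})\|\le C\lambda^{j-1/2}$. Hence
\begin{equation}\label{lift}
\|\bm e\|\le C\gamma\lambda^{-3/2}\le C,\qquad |\kappa|\|\bm e\|\le C\sqrt{\gamma\mu},\qquad \|\nd\bm e\|\le C\gamma\lambda^{-1/2}.
\end{equation}
We claim that $d(\vp)=b(\bm e,\vp)-2\overline{\varphi_1(1)}$ satisfies
\begin{equation}\label{defect}
|d(\vp)|\le C\sqrt{\gamma\mu}\,\|\nd\vp\|.
\end{equation}
If $|\kappa|\le1$, then $\bm e$ differs from $(2y,0)^{\rm T}$ by at most $C|\kappa|$ in $C^1[0,1]$. So $b(\bm e,\vp)$ differs from $\int_0^12\overline{\varphi_{1y}}\,\dd y=2\overline{\varphi_1(1)}$ by at most $C|\kappa|\|\nd\vp\|$, and $|\kappa|\le C\sqrt{\gamma\mu}$. If $|\kappa|\ge1$, then $\gamma\lambda^{-1/2}\le C\sqrt{\gamma\mu}$. In this case we estimate the two terms of $d$ separately, by \eqref{lift} and by $|\varphi_1(1)|^2\le2\|\varphi_1\|\|\varphi_{1y}\|\le|\kappa|^{-1}\|\nd\vp\|^2$. This proves \eqref{defect}.

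For solenoidal $\vp$ the equations \eqref{erreq} read
\begin{gather}
\R(\partial_0\bm U,\vp)+b(\bm V,\vp)+2GH\overline{\varphi_2(1)}=\ell(\vp)-Hd(\vp),\label{V}\\
\partial_0H+\ii\kappa(1+\lambda^{-3})H+\mu H=V_2(1)+\ii\kappa\psi.\label{H}
\end{gather}
In particular,
\begin{equation}\label{Ht}
|\partial_0H|\le3|\kappa H|+\|\nd\bm V\|+|\kappa\psi|.
\end{equation}
We take $\vp=\bm V$ in \eqref{V}, write $\partial_0\bm U=\partial_0\bm V+\bm e\,\partial_0H$, and substitute for $V_2(1)$ from \eqref{H}. By \eqref{lift}, \eqref{defect}, and \eqref{Ht}, the real part gives
\begin{align*}
&\partial_0\bigl(\tfrac12\R\|\bm V\|^2+G|H|^2\bigr)+2\|\bm D_\delta\bm V\|^2+2G\mu|H|^2\\
&\qquad\le C\bigl(\R\|\nd\bm V\|+\sqrt{\gamma\mu}\,|H|+|\kappa\psi|+\ell_n\bigr)\|\nd\bm V\|+2G|\kappa||H||\psi|.
\end{align*}
Korn's inequality $\|\nd\bm V\|\le C\|\bm D_\delta\bm V\|$ holds, uniformly in $\delta$, for solenoidal fields vanishing on $\Sigma$ \cite[Lemma 3.1]{USI}. Moreover $\gamma\mu\le2G\mu\tan\alpha$. So the first two terms on the right are absorbed once $\R$ and $\alpha$ are below absolute constants. To the other terms we apply Young's inequality, using $|\kappa|\lesssim\lambda\sqrt\mu$ in the last one. Summation with the weight $(1+|n|)^{2m}$ yields \eqref{en}.

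We turn to \eqref{interp}. By \eqref{lift}, $\|\nd\bm U\|_m^2\lesssim\mathscr E+\mathscr F$. By \eqref{Ht} and $|\kappa|\lesssim\sqrt{G\mu}$, we have $|\partial_0H|_m^2\lesssim\mathscr F+\mathscr N$. Since $\kappa^2\lesssim\delta(1+|n|)\lambda\sqrt\mu$ and $\mu\le1$, the Cauchy--Schwarz inequality gives
\[
|\kappa G^{1/2}H|_m^2\lesssim\delta\mathscr F^{1/2}|\lambda G^{1/2}H|_{m+1},\qquad |\kappa\partial_0H|_m^2\lesssim\delta|\partial_0H|_m|\lambda\partial_0H|_{m+1}.
\]
This proves the bound for $[H,\bm U]_m$. Finally we take $\vp=\partial_0\bm U$ in \eqref{V}. We have $|\varphi_2(1)|\le|\kappa|\|\varphi_1\|\lesssim\sqrt\mu\,\|\nd\vp\|$ and $G^{1/2}\lesssim1+|n|$, so that
\[
\|\partial_0\bm U\|^2\lesssim\bigl(\|\nd\bm V\|+\sqrt{G\mu}\,|H|+\ell_n\bigr)\,\delta(1+|n|)\|\nd\bm U_t\|.
\]
Summation over $n$ completes the proof.
\end{proof}

\section{Error estimate}

The constants $\R_0$, $\alpha_0$, and $c_0$ are now fixed. We treat the surface and the velocity first, and then the pressure.

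\begin{lem}\label{velocity}
We have $|G^{1/2}H|_m+\|\bm U\|_m\lesssim\delta^N\rho$.
\end{lem}

\begin{proof}
If $\delta$ is bounded below, the claim is contained in \eqref{bound}. We may therefore assume that $\delta$ is small in terms of $m,\R_1,\W_1,\W_2,\alpha,M$.

For a solenoidal test field, \eqref{sol} gives $\|\varphi_2\|_{-m-1,\infty}\lesssim\delta\|\nd\vp\|_{-m}$. Thus $\tilde r_2$ and $\tilde s_2$, like $\tilde r_1$ and $\tilde s_1$, contribute at most $C\delta^{N+1}\rho$ to $\|\ell\|_*$. We estimate the rest of $\ell$ by \eqref{n3} and \eqref{n4}, and $\eta^3-\xi^3$ by \eqref{prod}. Together with \eqref{interp}, this gives
\begin{align*}
\mathscr N&\lesssim\rho\bigl\{\delta^2[H,\bm U]_m^2+\delta^2\|\partial_0\bm U\|_m^2+\delta^{2N+2}\bigr\}\\
&\lesssim\rho\bigl\{\delta^2(\mathscr E+\mathscr F+\mathscr N)+\delta^3S(\mathscr F+\mathscr N)^{1/2}+\delta^{2N+2}\bigr\}.
\end{align*}
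By Young's inequality, for any $\epsilon>0$ and all sufficiently small $\delta$,
\[
\mathscr N\le\epsilon\mathscr F+C_\epsilon\rho\,(\delta^2\mathscr E+\delta^6S^2+\delta^{2N+2}).
\]
Since $H$ has mean zero and $\mu\gtrsim\delta^2$ for $n\ne0$, we also have $\delta^2\mathscr E\lesssim\mathscr F$. Fixing $\epsilon$ small, we deduce from \eqref{en} that
\[
\frac{\dd}{\dd t}\mathscr E+c'\delta\mathscr E\le C\delta\ee^{-c\delta t}\bigl(\mathscr E+\delta^4S^2+\delta^{2N}\bigr)
\]
with some $0<c'\le c/2$. Now $\int_0^\infty\delta S^2\dd t\lesssim1$ by \eqref{bound}, and $\mathscr E(0)\lesssim\delta^{2N}$ by $H|_{t=0}=0$, \eqref{U0}, and \eqref{sol}. As $N\le2$, Gronwall's inequality gives $\mathscr E\lesssim\delta^{2N}\ee^{-c'\delta t}$. The claim follows because $\|\bm U\|_m^2\lesssim\mathscr E$ by \eqref{lift}.
\end{proof}

\begin{lem}\label{pressure}
We have $\|P\|_{m-1}\lesssim\delta^N\rho$.
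\end{lem}

\begin{proof}
By \eqref{G} and Lemma \ref{velocity}, $|GH|_{m-1}\lesssim\delta^N\rho$. So it suffices to estimate $P-GH$. Taking $\vp=(0,\int_0^yq\,\dd y)^{\rm T}$ with arbitrary $q$ in \eqref{erreq}, we get
\[
2(P-GH,q)=\R(\partial_0U_2+\bar u\partial_1U_2,\varphi_2)+(U_{1y}+\partial_1U_2,\partial_1\varphi_2)-2(\partial_1U_1,q)-\ell(\vp).
\]
We use duality, Lemma \ref{residual}, and the bound for $g_2$ in \eqref{n1}. For $j=m-1$ and $j=m$ they give
\begin{align*}
\|P-GH\|_j\lesssim{}&\|\partial_0U_2\|_j+\delta\|\nd\bm U\|_{j+1}+\delta^N\rho\\
&+\delta\bigl(\|\bm f-\bm f^a\|_j+\|F-F^a\|_{j+1}+|\bm h-\bm h^a|_j\bigr).
\end{align*}
For $j=m$ we apply \eqref{sol}, \eqref{bound}, and \eqref{n1}. For $j=m-1$ we apply \eqref{n3}. Thus
\begin{gather}
\|P-GH\|_m\lesssim\delta\rho,\label{P1}\\
\|P-GH\|_{m-1}\lesssim\|\partial_0U_2\|_{m-1}+\delta[H,\bm U]_m+\delta^N\rho.\label{P2}
\end{gather}
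The first inequality proves the lemma if $N=1$, or if $\delta$ is bounded below. Let $N=2$ and let $\delta$ be small. By \eqref{P2}, it remains to show that
\begin{equation}\label{goal}
[H,\bm U]_m\lesssim\delta\rho,\qquad \|\partial_0U_2\|_{m-1}\lesssim\delta^2\rho.
\end{equation}

Both bounds come from the horizontal momentum equation. Testing \eqref{erreq} with fields $(\varphi_1,0)^{\rm T}$ of compact support in $\Omega$, we find
\begin{equation}\label{heat}
\R\partial_0U_1-U_{1yy}=Y-2\partial_1P,
\end{equation}
where
\[
Y=\partial_1^2U_1-\R(\bar u\partial_1U_1+\bar u_yU_2)-\tilde r_1+\delta\bigl\{\bm f-\bm f^a+\bm g-\bm g^a-\nd\cdot(F-F^a)\bigr\}_1.
\]
By \eqref{sol}, \eqref{bound}, \eqref{n1}, and \eqref{n2},
\[
\|\lambda^{-1}Y\|_m\lesssim\delta\rho\,(1+\|\lambda^{-1}U_{1yy}\|_m).
\]
By \eqref{P1} and \eqref{G},
\[
\|P\|_m\lesssim\delta\rho+|G^{1/2}H|_{m+1}\lesssim\rho,\qquad \|\lambda^{-1}P\|_m\lesssim\delta\rho+\delta^{-1}|G^{1/2}H|_m\lesssim\delta\rho.
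\]
Hence \eqref{heat} gives $\|\lambda^{-1}U_{1yy}\|_m\lesssim\rho+\delta\|\lambda^{-1}U_{1yy}\|_m$. This norm is finite for almost every $t$ by Proposition \ref{uniform}, so the last term can be absorbed. The resulting bound extends to every $t$ by the continuity of $U_1$ in $t$. With $Z=\lambda^{-2}(Y-2\partial_1P)$ we have shown that
\begin{equation}\label{Z}
\|\lambda^{-1}U_{1yy}\|_m\lesssim\rho,\qquad \|Z\|_m\lesssim\delta\rho.
\end{equation}

We apply the inequality $\|f_y\|_m^2\lesssim\|f\|_m(\|f\|_m+\|f_{yy}\|_m)$ to $f=\lambda^{-1}U_1$. By Lemma \ref{velocity} and \eqref{Z}, $\|\lambda^{-1}U_{1y}\|_m\lesssim\delta\rho$. Since $1\le\lambda^{-1}+|\kappa|$, this and \eqref{bound} yield $\|U_{1y}\|_m\lesssim\delta\rho$. Apart from $U_{1y}$ and $G^{1/2}H$, every quantity measured by $[H,\bm U]_m$ is $|\kappa|$ times a function of size $C\rho$ at the level $m+1$. Here we use $U_{2y}=-\partial_1U_1$ and $\partial_0H=-\partial_1(H+\int_0^1U_1\dd y-\psi)$. This proves the first bound in \eqref{goal}.

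For the second bound we need the shear at the bottom. The function $z=(1-y)\lambda^{-2}U_1$ vanishes at $y=0$ and $y=1$. In the time $s=t/(\R\delta)$ it solves
\[
z_s-z_{yy}=(1-y)Z+2\lambda^{-2}U_{1y}.
\]
The right-hand side is at most $C\delta\rho$ in $\|\cdot\|_m$, and $\|z_{yy}|_{s=0}\|_m\lesssim\delta^2$ by \eqref{U0}. Let $T(s)$ be the Dirichlet heat semigroup on $(0,1)$. Expansion in $\sin j\pi y$ and the Cauchy--Schwarz inequality bound $|(\partial_yT(s)f)(0)|$ by $Cs^{-3/4}\ee^{-s}\|f\|_{L^2}$, and also by $C\ee^{-s}\|f_{yy}\|_{L^2}$ if $f\in H^2\cap H^1_0$. Since $\rho=\ee^{-c\R\delta^2s}$ and $\delta$ is small, Duhamel's formula gives
\[
\bigl|z_y|_\Sigma\bigr|_m\lesssim\delta^2\ee^{-s}+\delta\int_0^s(s-s')^{-3/4}\ee^{-(s-s')}\ee^{-c\R\delta^2s'}\dd s'\lesssim\delta\rho.
\]
Integrating \eqref{heat} in $y$ and using \eqref{sol}, we get
\[
\R\lambda^{-2}\partial_0U_2=-\partial_1\Bigl(\lambda^{-2}U_{1y}-z_y|_\Sigma+\int_0^yZ\,\dd y\Bigr).
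\]
Therefore $\|\lambda^{-2}\partial_0U_2\|_{m-1}\lesssim\delta^2\rho$. Finally, $1\lesssim\lambda^{-2}+\kappa^2$, and $\|\kappa^2\partial_0U_2\|_{m-1}\lesssim\delta^2\rho$ by \eqref{bound}. This proves \eqref{goal} and the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Lemmas \ref{velocity}, \ref{pressure}, and \ref{initial} give
\[
|\eta-\xi|_m+\|u-u^\zeta\|_m+\|p-p^\zeta\|_{m-1}\lesssim\delta^N\ee^{-c\delta t}.
\]
Since $v-v^\zeta=-\int_0^y(u-u^\zeta)_x\,\dd y$, the same bound holds for $\|v-v^\zeta\|_{m-1}$. This is \eqref{error} in all four cases.
\end{proof}

\end{document}
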